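\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mk}{M_{\rm thick}}
\newcommand{\Mn}{M_{\rm thin}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Small eigenvalues and the thick part]
{Sharp comparison of small eigenvalues with the thick part in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold of dimension $n\geq 3$ with curvature
between $-b^2$ and $-1$, and let $\mu_k$ be the $k$-th Neumann eigenvalue of its
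thick part. We prove that $\lambda_k(M)\geq\min\{(1-\delta)\mu_k,(n-1)^2/4\}$, where
$\delta$ tends to zero with the Margulis constant, uniformly in $M$ and $k$.
Conversely, if $\lambda_k(M)\le (n-1)^2/4$ and $b<n-2$, then
$\lambda_k(M)\leq(1+\delta)\mu_k$. For $b=n-2$ and for $b>n-2$ we obtain upper bounds
of order $\mu_k\log(1/\mu_k)$ and $\mu_k^{(b+n-2)/(2b)}$ as $\mu_k\to0$.
These orders are optimal for every $n$ and $b$.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic surface can have a very small eigenvalue because a few short geodesics
cut it into pieces. In dimension $n\geq3$ this mechanism is absent. If $M$ has finite
volume and curvature in $[-b^2,-1]$, then $\lambda_1(M)\geq c(n,b)/\vol(M)^2$ by work
of Schoen \cite{S82}, Dodziuk and Randol \cite{DR86} and Dodziuk \cite{D87}. The
natural range for small eigenvalues is the interval $[0,(n-1)^2/4)$. Their number was
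bounded in terms of the volume by Buser, Colbois and Dodziuk \cite{BCD93}. For later
work in this direction see Ballmann and Polymerakis \cite{BP21}, and their recent
preprint \cite{BP26}, of which we have seen only excerpts.

Hamenst\"adt \cite{H19} compared the individual eigenvalues with the Neumann
eigenvalues of the thick part $\Mk$. For oriented $M$ of finite volume and a suitable
Margulis constant she proved
\begin{equation}\label{H1}
\lambda_k(M)\geq\min\Bigl\{\frac13\lambda_k(\Mk),\frac{(n-2)^2}{12}\Bigr\},
\end{equation}
and, if $M$ is a hyperbolic $3$-manifold and $\lambda_k(\Mk)<1/96$,
\begin{equation}\label{H2}
\lambda_k(M)\leq c\log(\vol(\Mn)+3)\,\lambda_k(\Mk).
\end{equation}
She reports that Lenzhen and Souto found related results independently. Han
\cite{Han} carried (\ref{H1}) over to geometrically finite hyperbolic manifolds with
cusps of maximal rank, with the same constants and with a neighborhood of the thick
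part of the convex core in place of $\Mk$. He also asked for a version of (\ref{H2})
in higher dimensions. We know of no such version, nor of one in variable curvature.

In this article we determine the optimal form of both inequalities. From now on $M$
is a complete connected Riemannian manifold of dimension $n\geq3$ with sectional
curvature in $[-b^2,-1]$. It need not be orientable or of finite volume. For
$\epsilon>0$ put
\[\Mk=\{x\in M\mid \inj(x)>\epsilon\},\qquad \Mn=M-\Mk .\]
For an open set $\Omega\subset M$ and $k\geq0$ let
\[\lambda_k(\Omega)=\inf_{E}\ \sup_{0\neq f\in E}
\frac{\int_\Omega|\nabla f|^2}{\int_\Omega f^2},\]
where $E$ runs through the $(k+1)$-dimensional subspaces of the space $H^1(\Omega)$
of all $L^2$-functions with weak gradient in $L^2$. Below the essential spectrum these
numbers are the Neumann eigenvalues of $\Omega$, counted with multiplicity.

Our first result improves both constants in (\ref{H1}).

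\begin{thm}\label{thm1}
There are $\epsilon_1,C>0$, depending only on $n$ and $b$, such that for
$\epsilon\leq\epsilon_1$ and all $k\geq0$,
\[\lambda_k(M)\geq\min\Bigl\{\Bigl(1-\frac{C}{|\log\epsilon|^2}\Bigr)\lambda_k(\Mk),\
\frac{(n-1)^2}{4}\Bigr\}.\]
\end{thm}

The factor in front of $\lambda_k(\Mk)$ cannot exceed one, since $\Mn$ may be empty.
The threshold cannot be raised either: a hyperbolic manifold of finite volume with
torus cusps has $\lambda_k(M)\leq(n-1)^2/4$ for all $k$, whereas
$\lambda_k(\Mk)\to\infty$.

The upper bound depends on the position of $b$ relative to $n-2$. For $D\geq1$ define
\[\Phi(D)=\begin{cases}
1&\text{if } b<n-2,\\
1+\log D&\text{if } b=n-2,\\
D^{1-(n-2)/b}&\text{if } b>n-2,
\end{cases}\]
and put $\Phi(D)=1$ for $D\leq1$. The function $\Psi(\mu)=\mu\,\Phi(\mu^{-1/2})$,
with $\Psi(0)=0$, is continuous and increasing.

\begin{thm}\label{thm2}
There are $\epsilon_1,C>0$, depending only on $n$ and $b$, with the following
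property. Let $\epsilon\leq\epsilon_1$, $k\geq0$ and $\mu_k=\lambda_k(\Mk)$. Then
\begin{equation}\label{up1}
\min\Bigl\{\lambda_k(M),\frac{(n-1)^2}4\Bigr\}\leq
\mu_k+\frac{C}{\sqrt{|\log\epsilon|}}\,\Psi(\mu_k).
\end{equation}
If $\Mn$ has finite volume, then also
\begin{equation}\label{up2}
\min\Bigl\{\lambda_k(M),\frac{(n-1)^2}4\Bigr\}\leq
C(n,b,\epsilon)\,\Phi(\vol(\Mn)+1)\,\mu_k .
\end{equation}
\end{thm}

Hyperbolic $3$-manifolds belong to the borderline case $b=n-2$. For them, the theorem
extends (\ref{H2}) to all small eigenvalues, and (\ref{up1}) replaces the logarithm of
the volume by $\log(1/\mu_k)$, so that the volume disappears from the estimate. For
hyperbolic manifolds of dimension at least four there is no logarithm at all, which
answers Han's question about (\ref{H2}).

The function $\Phi$ cannot be improved for any $n$ and $b$.

\begin{thm}\label{thm3}
For all $n\geq3$, $b\geq1$ and $\epsilon\leq\epsilon_1$ there are $c>0$ and a sequence
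of oriented $n$-manifolds $M$ of finite volume, with curvature in $[-b^2,-1]$, along
which $\mu_1=\lambda_1(\Mk)$ is positive and tends to zero, $\vol(\Mn)\to\infty$, and
\[\lambda_1(M)\geq c\,\Psi(\mu_1),\qquad
\lambda_1(M)\geq c\,\Phi(\vol(\Mn)+1)\,\mu_1 .\]
\end{thm}

In particular, the logarithm in (\ref{H2}) is necessary. The three theorems
immediately give the following dichotomy, in which
$\bar\lambda_k=\min\{\lambda_k,(n-1)^2/4\}$.

\begin{cor}
\begin{enumerate}
\item If $b<n-2$, then for all $M$, all $k$ and all $\epsilon\leq\epsilon_1$,
\[|\bar\lambda_k(M)-\bar\lambda_k(\Mk)|\leq
\frac{C(n,b)}{\sqrt{|\log\epsilon|}}\,\bar\lambda_k(\Mk).\]
\item If $b\geq n-2$, then for each $\epsilon\leq\epsilon_1$ the ratio
$\bar\lambda_1(M)/\bar\lambda_1(\Mk)$ is unbounded among manifolds of finite volume.
\end{enumerate}
\end{cor}

We do not claim that the powers of $|\log\epsilon|$ in these statements are optimal.

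The general plan is that of \cite{H19}. For the lower bound one shows that functions
of low energy have little mass in the thin part, and for the upper bound one extends
functions radially into tubes and cusps. Two ingredients make this plan work sharply
in all dimensions. The first is a depth function whose level sets are uniformly
transverse to the radial geodesics at every depth. It is constructed in
Section \ref{below}, where Theorem \ref{thm1} is proved. The second is a Poincar\'e
inequality which mixes the $L^2$ and $L^1$ norms of the gradient. It allows us to
smooth the radial extension instead of cutting it off, and leads to Theorem \ref{thm2}
in Section \ref{above}. Theorem \ref{thm3} is proved in Section \ref{sharp} with
cyclic covers. That cusps of hyperbolic $3$-manifolds produce a logarithm in the lowest
eigenvalue twisted by a character goes back to Epstein \cite{Ep87}.

\section{Estimating small eigenvalues from below}\label{below}

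In this section we prove Theorem \ref{thm1}. We write $M=\Gamma\backslash X$ with $X$
simply connected, and $h=(n-1)/2$. Here and in Section \ref{above}, $C$ denotes positive
constants which depend only on $n$ and $b$ and may change from line to line.

We use the Margulis lemma in the following form (see \cite{BGS85} and \cite{Bo95}).
There is $\epsilon_0=\epsilon_0(n,b)\in(0,1/2]$ such that for each component $U$ of
$\{\inj<\epsilon_0\}\subset M$ there is a subgroup $\Gamma_U<\Gamma$ with these
properties. The covering $Y=\Gamma_U\backslash X\to M$ identifies
$\{\inj<\epsilon_0\}\subset Y$ with $U$ and preserves the injectivity radius on this
set. Either $\Gamma_U$ is infinite cyclic and translates a geodesic, or it is parabolic
and preserves the horospheres about its fixed point. Accordingly $U$ is a \emph{tube}
or a \emph{cusp}.

Let $r:Y\to\R$ be the distance from the closed geodesic of $Y$, the \emph{core}, in the
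first case. In the second case let $r$ be the Busemann function which decreases towards
the fixed point. The sublevel sets of $r$ lift to convex subsets of $X$. Away from the
core $r$ is of class $C^2$, and we denote by $\phi_t$ the flow of $-\nabla r$. Its
orbits are the \emph{radial lines}, and increasing $t$ is the \emph{inward} direction.
In a tube, $\phi_t(x)$ is defined for $t\leq r(x)$.

Let $\alpha_1\leq\dots\leq\alpha_{n-1}$ be the eigenvalues of the Hessian of $r$ on
$(\nabla r)^\perp$. Riccati comparison \cite{E87,HI77} gives
\begin{equation}\label{hess}
\begin{aligned}
&1\leq\alpha_1,\quad \alpha_{n-1}\leq b&&\text{in a cusp},\\
&\tanh r\leq\alpha_1,\quad \coth r\leq\alpha_2,\quad \alpha_{n-1}\leq b\coth(br)
&&\text{in a tube}.
\end{aligned}
\end{equation}
Since $n\geq3$ and $\tanh r+\coth r\geq2$, we have $\sum\alpha_i\geq2h$ in both cases.
Hence the Jacobian $j(t)$ of $\phi_t$ at any given point satisfies
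\begin{equation}\label{jac}
j'\leq-2h\,j .
\end{equation}

We first collect three elementary facts. The second is the volume argument of Cheeger,
Gromov and Taylor \cite{CGT82}. Put $A=(n-1)b$.

\begin{lemma}\label{inj}
Let $x,y\in Y$, $t\geq0$ and $x'=\phi_t(x)$.
\begin{enumerate}
\item If $\inj(x)\leq\epsilon_0$, then $\inj(x')\leq\min\{1,2e^{1-t}\}\inj(x)$.
\item If $y\notin U$, then $A\,d(x,y)\geq-\log\inj(x)-C$.
\item If $r(y)\leq r(x')$, then $d(x,y)\geq t+d(x',y)-\log4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nearest point projection onto $\{r\leq r(x')\}$ is $1$-Lipschitz, homotopic to the
identity, and maps $x$ to $x'$. If $t\geq1$, then by the lower bound on $\alpha_1$ its
differential has norm at most $2e^{1-t}$ on $\{r\geq r(x)-1\}$. This set contains a
shortest noncontractible loop at $x$, and (1) follows.

For (2) we may assume $\iota=\inj(x)\leq1$. Choose lifts $\tilde x,\tilde y$ at
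distance $d=d(x,y)$, and $\gamma\in\Gamma_U$ which moves $\tilde x$ by $2\iota$. As
$\gamma$ has infinite order, the balls $B(\gamma^i\tilde y,\epsilon_0)$ with
$0\leq i\leq1/\iota$ are disjoint. They lie in $B(\tilde x,d+3)$, so volume comparison
gives $1/\iota\leq Ce^{Ad}$.

For (3), lift the radial segment from $x$ to $x'$, and take any lift of $y$. By
convexity of $\{r\leq r(x')\}$ the resulting triangle has angle at least $\pi/2$ at
$\tilde x'$. Comparison with the hyperbolic plane yields
$\cosh d(\tilde x,\tilde y)\geq\cosh t\,\cosh d(\tilde x',\tilde y)$, which implies (3).
\end{proof}

By (1), the set $U$ is invariant under the inward flow, and every radial line leaves it
in the outward direction. In particular $Y-U\neq\emptyset$. Define
\[\rho_U(x)=-1+\inf_{y\in Y-U}\bigl\{A\,d(x,y)+(A+1)(r(y)-r(x))\bigr\}\qquad(x\in Y),\]
and put $K=2A+1$.

\begin{lemma}\label{depth}
The function $\rho_U$ is finite and $K$-Lipschitz, and $\rho_U\leq-1$ on $Y-U$. Moreover
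\begin{align}
\rho_U(\phi_t(x))&\geq\rho_U(x)+t&&\text{for }t\geq0,\label{mono}\\
\rho_U(x)&\geq-\log\inj(x)-C&&\text{for }x\in U.\label{rhoinj}
\end{align}
\end{lemma}

\begin{proof}
Let $x\in U$ and $y\in Y-U$. If $r(y)\geq r(x)$, the expression in braces is at least
$-\log\inj(x)-C$ by Lemma \ref{inj}(2). Otherwise let $t=r(x)-r(y)$ and $x'=\phi_t(x)$.
Parts (3), (2) and (1) of Lemma \ref{inj}, in this order, give
\begin{align*}
A\,d(x,y)&\geq At+A\,d(x',y)-C\geq At-\log\inj(x')-C\\
&\geq(A+1)t-\log\inj(x)-C .
\end{align*}
This proves (\ref{rhoinj}). For fixed $y$, the expression in braces is $K$-Lipschitz in
$x$, and it increases by at least $-At+(A+1)t=t$ when $x$ is replaced by $\phi_t(x)$.
The infimum is finite on $U$, so it is finite everywhere and inherits both properties.
For $x\notin U$ take $y=x$.
\end{proof}

Define the \emph{depth function} $\rho:M\to[-1,\infty)$ to be $\max\{\rho_U,-1\}$ on each
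$U$, and $-1$ elsewhere. It is $K$-Lipschitz, because $\max\{\rho_U,-1\}$ tends to $-1$
along any path of finite length which leaves $U$. Put $L=\frac12|\log\epsilon|$. Taking
$\epsilon_1$ small means that $L$ is as large as we wish in terms of $n$ and $b$, and we
use this freely. By (\ref{rhoinj}),
\begin{equation}\label{contains}
\{\rho\leq L\}\subset\Mk .
\end{equation}

The next lemma adds a Hardy term to the inequality of McKean type in \cite{DR86}.

\begin{lemma}\label{hardy}
Let $\Omega=M$ or $\Omega=\Mk$. If $g$ is locally Lipschitz on $\Omega$ and vanishes on
$\{\rho\leq0\}$, then
\[\int_\Omega|\nabla g|^2\geq\int_{\Omega\cap\{\rho>0\}}
\Bigl(h^2+\frac1{4(1+\rho)^2}\Bigr)g^2 .\]
\end{lemma}

\begin{proof}
A radial line which meets $\{\rho>0\}$ contains exactly one point $p$ with $\rho(p)=0$.
Parameterize it by $t\mapsto\phi_t(p)$. By Lemma \ref{inj}(1), its part in
$\Omega\cap\{\rho\geq0\}$, without a possible endpoint on the core, is an interval
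$[0,\tau)$. Let $w(t)=h+\frac1{2(1+t)}$. For $\tau'<\tau$, using $g(0)=0$ and
(\ref{jac}),
\[0\leq(g^2wj)(\tau')=\int_0^{\tau'}\bigl(2gg'wj+g^2(wj)'\bigr)
\leq\int_0^{\tau'}\bigl(g'^2+(w^2+w'-2hw)g^2\bigr)j .\]
Here $w^2+w'-2hw=-h^2-\frac1{4(1+t)^2}$, and $t\leq\rho$ by (\ref{mono}). Let
$\tau'\to\tau$ and integrate over all radial lines.
\end{proof}

Let $E(\Omega,\mu)$ be the spectral subspace for $[0,\mu]$ of the Neumann Laplacian
$H\geq0$ of $\Omega$, that is, of the operator with form domain $H^1(\Omega)$. Its
elements are smooth in $\Omega$ by elliptic regularity, and their Rayleigh quotients are
at most $\mu$. Its dimension is at least $k+1$ if $\mu>\lambda_k(\Omega)$. We write
$\|\cdot\|$ for $L^2$-norms.

\begin{lemma}\label{mass}
Let $\Omega=M$ or $\Omega=\Mk$, and let $\mu<h^2$ and $a>0$. Every $f\in E(\Omega,\mu)$
satisfies
\[\int_{\Omega\cap\{\rho\geq a\}}f^2\leq\frac{K^2}{a^2(h^2-\mu)}\int_\Omega f^2 .\]
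\end{lemma}

\begin{proof}
Let $\chi=\min\{1,\rho_+/a\}$, and let $m$ be the supremum of $\|\chi f\|$ over the unit
vectors $f\in E(\Omega,\mu)$. For such an $f$, the function $Hf$ lies in $E(\Omega,\mu)$
and has norm at most $\mu$. By Lemma \ref{hardy},
\[h^2\|\chi f\|^2\leq\|\nabla(\chi f)\|^2
=\langle\chi Hf,\chi f\rangle+\int_\Omega|\nabla\chi|^2f^2\leq\mu m^2+K^2/a^2 .\]
Hence $(h^2-\mu)m^2\leq K^2/a^2$.
\end{proof}

Lemma \ref{mass} degenerates as $\mu$ approaches $h^2$. In that range we use the IMS
localization formula and absorb part of its error term by the Hardy term. Theorem
\ref{thm1} is a consequence of the following proposition.

\begin{proposition}\label{lower}
If $\lambda_k(M)<h^2$, then $\lambda_k(\Mk)\leq(1+CL^{-2})\lambda_k(M)$.
\end{proposition}

\begin{proof}
It suffices to prove $\lambda_k(\Mk)\leq(1+CL^{-2})\lambda$ whenever
$\lambda_k(M)<\lambda<h^2$. Let $f\in E(M,\lambda)$.

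If $\lambda\leq h^2/2$, then $\int_{\Mk}f^2\geq(1-CL^{-2})\int_Mf^2$ by (\ref{contains})
and Lemma \ref{mass}. Thus restriction to $\Mk$ is injective on $E(M,\lambda)$, and the
restrictions have Rayleigh quotient at most $(1+CL^{-2})\lambda$.

Now let $\lambda>h^2/2$, and put $L_0=e^{-\pi K}(1+L)\geq1$. Define
\[\theta=\frac1{2K}\log\frac{1+\rho}{L_0}\quad\text{on }\{L_0\leq1+\rho\leq1+L\},\]
and extend $\theta$ continuously by the constants $0$ and $\pi/2$. Where $\nabla\theta$
is nonzero we have $|\nabla\theta|\leq\frac1{2(1+\rho)}\leq\frac1{2L_0}$. The functions
$f_1=f\cos\theta$ and $f_2=f\sin\theta$ satisfy
\[|\nabla f_1|^2+|\nabla f_2|^2=|\nabla f|^2+|\nabla\theta|^2(f_1^2+f_2^2).\]
Lemma \ref{hardy} gives $\int_M(|\nabla f_2|^2-|\nabla\theta|^2f_2^2)\geq h^2\|f_2\|^2$.
Since $\|\nabla f\|^2\leq\lambda(\|f_1\|^2+\|f_2\|^2)$, it follows that
\[\|\nabla f_1\|^2+(h^2-\lambda)\|f_2\|^2\leq\Bigl(\lambda+\frac1{4L_0^2}\Bigr)\|f_1\|^2 .\]
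In particular the linear map $f\mapsto f_1$ is injective. As $f_1$ vanishes outside
$\Mk$, we obtain $\lambda_k(\Mk)\leq\lambda+1/(4L_0^2)\leq(1+CL^{-2})\lambda$.
\end{proof}

\section{Estimating small eigenvalues from above}\label{above}

This section contains the proof of Theorem \ref{thm2}. We keep the notation of Section
\ref{below}.

We begin with the distortion of the radial flow. For a point $p\in Y$ not on the core,
let $J(t)$ be the restriction of $d\phi_t(p)$ to $(\nabla r)^\perp$. Thus
$j(t)=\det J(t)$. Put $N(t)=\|J(t)^{-1}\|\geq1$. On the inward ray from $p$ we introduce
the parameter
\[s=t\ \text{ in a cusp},\qquad
s=\log\frac{\sinh r(p)}{\sinh(r(p)-t)}\ \text{ in a tube}.\]
In both cases $s$ ranges over $[0,\infty)$, and tubes then obey the same estimates as
cusps.

\begin{lemma}\label{distortion}
We have $N\leq e^{bs}$ and $Nj\,dt\leq e^{-(n-2)s}\,ds$.
\end{lemma}

\begin{proof}
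The number $Nj$ is the product of the $n-2$ largest singular values of $J$, so it equals
$\|\Lambda^{n-2}J\|$. From $J'=-({\rm Hess}\,r)J$ we get
\[N\leq\exp\int_0^t\alpha_{n-1},\qquad
Nj\leq\exp\Bigl(-\int_0^t(\alpha_1+\dots+\alpha_{n-2})\Bigr).\]
For a cusp the lemma follows from (\ref{hess}). In a tube write $R=r(p)$ and $r=R-t$, so
that $ds=\coth r\,dt$. As $\alpha_{n-1}\leq b\coth r$, we have $N\leq e^{bs}$. Moreover
\[Nj\,dt\leq\frac{\cosh r}{\cosh R}\,e^{-(n-3)s}\tanh r\,ds
=\frac{\sinh r}{\cosh R}\,e^{-(n-3)s}\,ds\leq e^{-(n-2)s}\,ds.\qedhere\]
\end{proof}

For a function which is constant on radial lines, the $L^2$-norm of the gradient is
governed by $N^2j$, which need not be integrable if $b\geq n-2$. The $L^1$-norm is
governed by $Nj$, which always is. To use both, we set
\[\mathcal E(u)=\min\{|\nabla u|^2,\ |u|\,|\nabla u|\}.\]

\begin{lemma}\label{poincare}
Let $B\subset X$ be a ball of radius one and let $u\in W^{1,1}(B)$ be bounded. There is
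$m\in\R$ with $\int_B(u-m)^2\leq C\int_B\mathcal E(u)$.
\end{lemma}

\begin{proof}
The ball $B$ is uniformly bilipschitz to a Euclidean ball. So there is $P=P(n,b)$ such
that $\int_B|w|\leq P\int_B|\nabla w|$ for every $w\in W^{1,1}(B)$ with median zero.

Since $\mathcal E(u)=\mathcal E(u_+)+\mathcal E(u_-)$ almost everywhere, we may assume
$u\geq0$. Let $m$ be a median of $u$ and put $v=\max\{u,m/2\}$. Then $|u-m|\leq2|v-m|$,
and $w=(v-m)|v-m|$ has median zero. Therefore
\[\int_B(v-m)^2\leq\int_B2P\,|v-m|\,|\nabla v| .\]
The last integrand vanishes almost everywhere on $\{u\leq m/2\}$. On $\{u>m/2\}$ we have
$v=u$ and $|v-m|\leq u$, so there it is bounded both by $2Pu|\nabla u|$ and by
$\frac12(v-m)^2+2P^2|\nabla u|^2$. Hence it is at most $\frac12(v-m)^2+C\mathcal E(u)$,
and the first term can be absorbed on the left.
\end{proof}

Call a component $U$ \emph{deep} if $\rho>L$ somewhere in $U$. The other components are
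contained in $\Mk$. In a deep tube $\rho$ attains its maximum on the core, which has
length at most one, and so $\rho\geq L-K$ on the whole core.

Let $U$ be deep and let $a\in[L/4,L/2]$. Put
\[\Sigma_a=U\cap\{\rho=a\},\qquad U_a=U\cap\{\rho\geq a\}.\]
By Lemma \ref{depth}, $\Sigma_a$ meets each radial line exactly once, and it is a locally
Lipschitz graph over the connected hypersurface $S=\{r=1\}\subset Y$. In the coordinates
$(z,r)$ with $z\in S$, write the volume element of $Y$ as $\omega(z,r)\,dz\,dr$ and write
$\Sigma_a=\{r=R_a(z)\}$. As in \cite{H19}, we give $\Sigma_a$ the measure
$\omega(z,R_a(z))\,dz$. For $g\geq0$ we then have
\begin{equation}\label{coarea}
\int_{U_a}g=\int_{\Sigma_a}\int_{t\geq0}g(\phi_t(p))\,j(t)\,dt\,dp,\qquad
\int_{L/4}^{L/2}\Bigl(\int_{\Sigma_a}g\Bigr)da\leq K\int_{Z_U}g,
\end{equation}
where $Z_U=U\cap\{L/4\leq\rho\leq L/2\}$. The inequality holds because $\rho$ is
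$K$-Lipschitz on each radial line.

\begin{proposition}\label{extension}
To every function $f$ which is smooth near $\Sigma_a$ one can assign a locally Lipschitz
function $F$ on $U_a$ with the following properties.
\begin{enumerate}
\item The map $f\mapsto F$ is linear and preserves constants, and $F=f$ on $\Sigma_a$.
\item $\int_{U_a}F^2\leq C\int_{\Sigma_a}f^2$.
\item For every $D>0$,
\[\int_{U_a}|\nabla F|^2\leq C\,\Phi(D)\int_{\Sigma_a}\bigl(|\nabla f|^2+D^{-2}f^2\bigr).\]
\end{enumerate}
Here $\nabla f$ is the gradient in $M$.
\end{proposition}

\begin{proof}
\emph{Step 1: the radial extension.} Let $\pi$ be the projection onto $\Sigma_a$ along
radial lines and let $u=f\circ\pi$. This function is locally bounded, and it is locally
Lipschitz away from the core.

If $w+c\nabla r$ with $w\perp\nabla r$ is tangent to $\Sigma_a$, then $|c|\leq K|w|$.
Indeed, the radial component changes $\rho$ at rate at least $|c|$ by (\ref{mono}), and
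$w$ can compensate at most $K|w|$ of this. At almost every point $\phi_t(p)$, the
differential $d\pi$ kills $\nabla r$ and maps $v\perp\nabla r$ to such a tangent vector
with $w=J(t)^{-1}v$. Consequently
\begin{equation}\label{grad}
|\nabla u|(\phi_t(p))\leq(1+K)\,N(t)\,|\nabla f|(p).
\end{equation}
By Lemma \ref{distortion}, $|\nabla u|$ is integrable near the core. The core has
codimension at least two, so $u$ is of class $W^{1,1}$ across it. Since $N\geq1$, the
same lemma gives
\begin{equation}\label{uL2}
\int_{U_a}u^2\leq\int_{\Sigma_a}f^2 .
\end{equation}

It is enough to prove (3) for $D\geq1$. Let $T=b^{-1}\log D$. We bound $\mathcal E(u)$ by
$|\nabla u|^2$ where $s\leq T$, and by $|u||\nabla u|$ where $s>T$. By (\ref{coarea}),
(\ref{grad}) and Lemma \ref{distortion},
\[\int_{U_a}\mathcal E(u)\leq C\int_{\Sigma_a}\Bigl(|\nabla f|^2\int_0^Te^{(b-n+2)s}ds
+|f||\nabla f|\int_T^\infty e^{-(n-2)s}ds\Bigr).\]
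The first inner integral is at most $C\Phi(D)$. The second is at most
$D^{-(n-2)/b}\leq\Phi(D)/D$. Hence
\begin{equation}\label{mixed}
\int_{U_a}\mathcal E(u)\leq C\,\Phi(D)\int_{\Sigma_a}\bigl(|\nabla f|^2+D^{-2}f^2\bigr).
\end{equation}

On the layer $W=U\cap\{a\leq\rho\leq a+2K+1\}$ we have $t\leq2K+1$. In a tube we also have
$r\geq1$ on $W$, because $\rho\geq L-K$ on the core and $L$ is large. Thus $s\leq C$ on
$W$, and
\begin{equation}\label{layer}
\int_W|\nabla u|^2\leq C\int_{\Sigma_a}|\nabla f|^2 .
\end{equation}

\emph{Step 2: smoothing.} We denote lifts from $Y$ to $X$ by a tilde. For nonnegative
functions $g$ on $Y$ and $q$ on $(0,1)$, unfolding and volume comparison give
\begin{equation}\label{unfold}
\begin{aligned}
\int_Y\int_{B(\tilde x,1)}q(d(\tilde x,y))\,\tilde g(y)\,dy\,dx
&=\int_Yg(y)\int_{B(\tilde y,1)}q(d(x,\tilde y))\,dx\,dy\\
&\leq C\int_0^1q(\tau)\tau^{n-1}d\tau\int_Yg .
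\end{aligned}
\end{equation}
On $X\times X$ consider the kernel
\[\kappa(x,y)=\frac{(1-d(x,y))_+}{\int_X(1-d(x,z))_+\,dz}.\]
It is invariant under isometries, bounded by $C$ and $C$-Lipschitz in $x$, and its
integral in $y$ is one. Let $U'=U\cap\{\rho\geq a+K\}$. For $x\in U'$ the ball
$B(\tilde x,1)$ projects into $U_a$, and we define
\[\bar u(x)=\int_X\kappa(\tilde x,y)\,\tilde u(y)\,dy .\]
The function $\bar u$ is locally Lipschitz, and for almost every $x$ we have
$|\nabla\bar u|(x)\leq C\int_{B(\tilde x,1)}|\tilde u-m|$ for all $m\in\R$. By the Schwarz
inequality and Lemma \ref{poincare},
$|\nabla\bar u|^2(x)\leq C\int_{B(\tilde x,1)}\mathcal E(\tilde u)$. Also
$\bar u(x)^2\leq C\int_{B(\tilde x,1)}\tilde u^2$. Now (\ref{unfold}) with $q=1$ yields
\begin{equation}\label{smooth}
\int_{U'}|\nabla\bar u|^2\leq C\int_{U_a}\mathcal E(u),\qquad
\int_{U'}\bar u^2\leq C\int_{U_a}u^2 .
\end{equation}

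\emph{Step 3: gluing.} Let $\zeta=\min\{1,(\rho-a-K)_+\}$ and
\[F=(1-\zeta)u+\zeta\bar u .\]
This function is locally Lipschitz, since $\zeta=1$ near the core. Property (1) is clear,
and (2) follows from (\ref{uL2}) and (\ref{smooth}).

The gradient of $\zeta$ vanishes outside $W'=U\cap\{a+K\leq\rho\leq a+K+1\}$. For
$x\in W'$ the ball $B(\tilde x,1)$ projects into $W$. Integration along the geodesics
issuing from $\tilde x$ gives
\[|\bar u(x)-u(x)|\leq C\int_{B(\tilde x,1)}d(\tilde x,y)^{1-n}\,|\nabla\tilde u|(y)\,dy .\]
The Schwarz inequality and (\ref{unfold}) with $q(\tau)=\tau^{1-n}$ show that
$\int_{W'}(\bar u-u)^2\leq C\int_W|\nabla u|^2$. Since
\[\nabla F=(1-\zeta)\nabla u+\zeta\nabla\bar u+(\bar u-u)\nabla\zeta,\]
property (3) follows from (\ref{mixed}), (\ref{layer}) and (\ref{smooth}).
\end{proof}

The next lemma is only needed for (\ref{up2}). We write $C_\epsilon$ for constants which
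may also depend on $\epsilon$.

\begin{lemma}\label{collar}
Suppose that $V=\vol(\Mn)+1$ is finite, and let $U$ be deep. Then
$\vol(U)\leq C_\epsilon V$. If $f\in H^1(\Mk)$ has mean $f_U$ on $Z_U$, then
\[\int_{Z_U}(f-f_U)^2\leq C_\epsilon V^2\int_{U\cap\Mk}|\nabla f|^2 .\]
\end{lemma}

\begin{proof}
Let $t_0=1+|\log\epsilon|$. By Lemma \ref{inj}(1), the map $\phi_{t_0}$ sends $U$ if $U$ is
a cusp, and $U\cap\{r\geq t_0+1\}$ if $U$ is a tube, injectively into $\Mn$. Its Jacobian
is at least $1/C_\epsilon$ by (\ref{hess}). The remaining part of a tube lies in a ball of
radius $t_0+2$. Thus $\vol(U)\leq C_\epsilon V$.

Let $\{x_i\}$ be a maximal $\epsilon/3$-separated subset of $Z_U$. The balls
$B(x_i,\epsilon)$ are embedded, lie in $U\cap\Mk$ and overlap with bounded multiplicity. In
particular their number $p$ is at most $C_\epsilon V$. The balls $B_i=B(x_i,\epsilon/3)$
cover $Z_U$. As $Z_U$ is homeomorphic to $S\times[0,1]$, their intersection graph is
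connected.

Let $f_i$ be the mean of $f$ on $B_i$. By the Poincar\'e inequality on balls, the integral
$\int_{B_i}(f-f_i)^2$ is at most $C_\epsilon\int_{B(x_i,\epsilon)}|\nabla f|^2$, and so is
$(f_i-f_l)^2$ whenever $B_l$ meets $B_i$. Summing along a simple path in the graph gives
$(f_i-f_1)^2\leq C_\epsilon\,p\int_{U\cap\Mk}|\nabla f|^2$. Summing over $i$ gives the
required bound for $\int_{Z_U}(f-f_1)^2$, which is at least $\int_{Z_U}(f-f_U)^2$.
\end{proof}

A single level $a$ need not be good for all functions in a space of large dimension. We
therefore average the extensions from several levels, which keeps the constants
independent of $k$.

\begin{proposition}\label{upper}
Let $\lambda_k(\Mk)<\mu<h^2-1/L$. Then
\[\lambda_k(M)\leq\mu+CL^{-1/2}\,\Psi(\mu).\]
If $V=\vol(\Mn)+1$ is finite, then also $\lambda_k(M)\leq C_\epsilon\Phi(V)\mu$.
\end{proposition}

\begin{proof}
Choose a subspace $E\subset E(\Mk,\mu)$ of dimension $k+1$. For $f\in E$ and
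$a\in[L/4,L/2]$ let
\[Q_a(f)=\sum_{U\text{ deep}}\int_{\Sigma_a}\bigl(|\nabla f|^2+\mu f^2\bigr).\]
By (\ref{coarea}), the mean of $Q_a(f)$ over $a$ is at most $8K\mu L^{-1}\|f\|^2$. Thus for
almost every $a$, $Q_a$ is a finite quadratic form on $E$. The mean of these forms lies in
their closed convex hull, in the finite dimensional space of quadratic forms on $E$. Hence
there are finitely many levels $a_i$, and weights $w_i>0$ with $\sum w_i=1$, such that
\begin{equation}\label{average}
\sum_iw_iQ_{a_i}(f)\leq9K\mu L^{-1}\|f\|^2\qquad\text{for all }f\in E.
\end{equation}

Define $F_i$ on $M$ as follows. On $U_{a_i}$, for each deep $U$, it is the extension of $f$
from Proposition \ref{extension}. On the rest of $M$, which is contained in $\Mk$ by
(\ref{contains}), it equals $f$. The sets $U_{a_i}$ for different $U$ are uniformly
separated, so $F_i$ is locally Lipschitz. Proposition \ref{extension} with $D=\mu^{-1/2}$
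shows that $F_i\in H^1(M)$ and
\[\|\nabla F_i\|\leq\|\nabla f\|+\bigl(C\Phi(\mu^{-1/2})Q_{a_i}(f)\bigr)^{1/2}.\]
The function $F=\sum w_iF_i$ depends linearly on $f$. By (\ref{average}) and the concavity
of the square root,
\[\|\nabla F\|^2\leq\Bigl(1+\bigl(C\Phi(\mu^{-1/2})/L\bigr)^{1/2}\Bigr)^2\mu\|f\|^2
\leq\bigl(\mu+CL^{-1/2}\Psi(\mu)\bigr)\|f\|^2,\]
where we used $\Phi\geq1$. On the other hand $F=f$ on $\{\rho\leq L/4\}$, and
$h^2-\mu\geq1/L$. Lemma \ref{mass} gives
\[\|F\|^2\geq(1-16K^2/L)\|f\|^2 .\]
So $f\mapsto F$ is injective, and the first assertion follows from the definition of
$\lambda_k(M)$.

For the second assertion consider, for those $a$ for which $Q_a$ is finite, the quadratic
forms
\[Q'_a(f)=\sum_{U\text{ deep}}\int_{\Sigma_a}\bigl(|\nabla f|^2+V^{-2}(f-f_U)^2\bigr).\]
By (\ref{coarea}) and Lemma \ref{collar}, their mean is at most $C_\epsilon\mu\|f\|^2$.
Choose the levels and weights so that $\sum w_iQ'_{a_i}(f)\leq C_\epsilon\mu\|f\|^2$ on
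$E$, and define $F_i$ and $F$ as before. The extensions of $f$ and of $f-f_U$ to $U_{a_i}$
have the same gradient. Proposition \ref{extension}, applied to $f-f_U$ with $D=V$,
therefore yields $\|\nabla F\|^2\leq C_\epsilon\Phi(V)\mu\|f\|^2$. The lower bound for
$\|F\|$ is unchanged.
\end{proof}

Theorem \ref{thm2} now follows. If $\mu_k<h^2-1/L$, let $\mu$ decrease to $\mu_k$ in
Proposition \ref{upper}. Otherwise $h^2\leq(1+2/L)\mu_k$, and both (\ref{up1}) and
(\ref{up2}) are immediate.

\begin{remark}
The proofs of Theorem \ref{thm1} and of (\ref{up1}) use only two properties of $\Mk$. It
contains $\{\rho\leq L\}$, and it meets each inward ray from $\{\rho=0\}$ in an initial
interval. They therefore also apply if the boundary of the thick part is smoothed by a
bounded push along radial lines, as in \cite{BCD93,H19}.
\end{remark}

\section{Attaining the upper bound}\label{sharp}

In this section we prove Theorem \ref{thm3}. The examples are cyclic covers which unwrap
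one direction of a cusp. The base manifold is provided by the following known fact. We
include a proof, by the method of Millson \cite{Mi76}.

\begin{lemma}\label{millson}
For every $n\geq3$ there are an oriented hyperbolic $n$-manifold $M_0$ of finite volume, a
cusp of $M_0$ whose cross section is a flat torus $\R^{n-1}/\Lambda$, and a homomorphism
$\varphi:\pi_1(M_0)\to\Z$ which does not vanish on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\langle\, ,\rangle$ be the integral bilinear form on $\Z^{n+1}$ with
$\langle x,x\rangle=x_1^2+\dots+x_{n-1}^2-2x_0x_n$. Let $\Gamma_0$ consist of the integral
matrices in the identity component of its real orthogonal group which are congruent to the
identity modulo $3$. This is a torsion free lattice, and we put
$M_0=\Gamma_0\backslash\mathbb H^n$. The isotropic basis vector $e_0$ defines a cusp. Its
stabilizer acts on $e_0^\perp/e_0=\Z^{n-1}$ by orthogonal matrices congruent to the
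identity modulo $3$, hence trivially. So the stabilizer is a lattice $\Lambda$ of
translations.

Every $v\in\Gamma_0e_1$ is an integral unit vector congruent to $e_1$ modulo $3$. Thus $-v$
is not in this orbit, and $|\langle v,v'\rangle|\geq1$ for any two of its elements. The
hyperplanes $v^\perp$ are therefore disjoint. They form a locally finite family and project
to a properly embedded cooriented hypersurface in $M_0$. Let $\varphi$ be the intersection
number with this hypersurface.

If $\langle v,e_0\rangle\neq0$, then $|\langle x,e_0\rangle|\geq|\langle v,e_0\rangle|\geq1$
for all $x\in\mathbb H^n\cap v^\perp$. So $v^\perp$ misses the horoball
$\{|\langle x,e_0\rangle|<1\}$. If $\langle v,e_0\rangle=0$, the congruence forces
$v\in e_1+\Z e_0$. The hyperplanes of this second kind cut the horospheres about $e_0$ in a
nonempty $\Lambda$-invariant family of parallel hyperplanes, all with the same
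coorientation. Hence $\varphi$ is nonzero on each translation in $\Lambda$ transverse to
them.
\end{proof}

Extend $\varphi|\Lambda$ to a linear form on $\R^{n-1}$. Choose orthonormal coordinates
$(x,y)\in\R\times\R^{n-2}$ in which this form is a multiple of $x$.

If $b=1$ we keep the hyperbolic metric. If $b>1$, rescale it to curvature $-\beta^2$ with
$1<\beta<b$. Then replace it on the cusp $[0,\infty)\times\R^{n-1}/\Lambda$ by
\[dt^2+e^{-2\int_0^ta_1}\,dx^2+e^{-2\int_0^ta_2}\,|dy|^2 .\]
Here $a_1,a_2$ are smooth monotone functions which equal $\beta$ near $0$, with $a_1=b$ and
$a_2=1$ for large $t$, and with $|a_i'|\leq\min\{\beta^2-1,b^2-\beta^2\}$. The curvature
operator of this metric is diagonal with respect to the coordinate planes. Its eigenvalues
are among $-(a_i^2-a_i')$, $-a_1a_2$ and $-a_2^2$, all of which lie in $[-b^2,-1]$. In both
cases $M_0$ now has finite volume and curvature in $[-b^2,-1]$, and the metric on the cusp
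is bilipschitz to
\begin{equation}\label{model}
dt^2+e^{-2bt}dx^2+e^{-2t}|dy|^2 .
\end{equation}

Write $\varphi(\Lambda)=d\Z$ with $d\geq1$. For a large prime $m>d$ let $M_m\to M_0$ be the
cyclic cover of degree $m$ defined by $\varphi$ modulo $m$. In the rest of this section, the
constants $c,C>0$ may depend on $M_0$ and $\epsilon$, but not on $m$.

\begin{lemma}\label{thicksmall}
We have $\lambda_1((M_m)_{\rm thick})\leq Cm^{-2}$ and
$cm\leq\vol((M_m)_{\rm thin})\leq Cm$.
\end{lemma}

\begin{proof}
The group of each cusp of $M_0$ contains a group of translations of rank $n-1\geq2$, hence a
nontrivial translation in the kernel of $\varphi$. The corresponding loops lift to closed
loops in every $M_m$, and their length tends to zero at the end of the cusp. Thus
$(M_m)_{\rm thick}$ lies over a compact subset of $M_0$ which does not depend on $m$. This
gives the volume estimate.

Choose a smooth map $M_0\to\R/\Z$ inducing $\varphi$, and lift it to $\psi:M_m\to\R/m\Z$.
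The function $e^{2\pi i\psi/m}$ has modulus one, and its gradient has norm at most $C/m$ on
the thick part. It transforms by a nontrivial character of the deck group, so its mean over
the thick part is zero. This gives the eigenvalue estimate.
\end{proof}

\begin{proposition}\label{coverlower}
We have $\lambda_1(M_m)\geq c\,\Phi(m)\,m^{-2}$.
\end{proposition}

\begin{proof}
Decompose complex valued functions on $M_m$ according to the characters of the deck group.
The decomposition is orthogonal for both the $L^2$-norm and the energy. Invariant functions
of mean zero have Rayleigh quotient at least $\lambda_1(M_0)>0$. So it suffices to consider
a smooth compactly supported function $f$ which transforms by the character
$e^{2\pi il\varphi/m}$ with $0<l<m$. Both $|f|$ and $|\nabla f|$ descend to $M_0$, and we put
$G=\int_{M_0}|\nabla f|^2$.

In the chosen cusp, $f(t,\cdot)$ has a Fourier expansion in the functions $e^{2\pi i\xi}$.
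Here $\xi=\xi_1x+\xi_2\cdot y$ runs through the linear forms in $\Lambda^*+(l/m)\varphi$.
The form $\xi_2$ is integral on the lattice $\Lambda\cap\ker\varphi$ of $\R^{n-2}$, so either
$|\xi_2|\geq c$ or $\xi_2=0$. In the second case $\xi=\alpha\varphi$ with
$\alpha\in\frac1d\Z+\frac lm$. As $m$ does not divide $ld$, we have $|\alpha|\geq1/(dm)$ and
hence $|\xi_1|\geq c/m$.

Let $u(t)$ be the $L^2$-norm of $f(t,\cdot)$ for the fixed flat measure on
$\R^{n-1}/\Lambda$, and let $\nu=b+n-2$. By (\ref{model}),
\begin{equation}\label{oneD}
G\geq c\int_0^\infty\bigl(u'^2+\min\{1,m^{-2}e^{2bt}\}\,u^2\bigr)e^{-\nu t}\,dt .
\end{equation}
Put $I=\int_0^1u^2$ and $T=b^{-1}\log m$. The first term in (\ref{oneD}) and the Schwarz
inequality give
\begin{equation}\label{trace}
I\leq2u(t)^2+Ce^{\nu t}G\qquad\text{for all }t\geq1 .
\end{equation}

We claim that $I\leq Cm^2\Phi(m)^{-1}G$. If $b<n-2$, this is immediate from (\ref{oneD}).
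If $b=n-2$, then $\nu=2b$, and (\ref{oneD}) gives $\int_0^Tu^2\leq Cm^2G$. Averaging
(\ref{trace}) over $[1,T/2]$ we get $I\leq C(m^2/T+m)G$, which implies the claim. If
$b>n-2$, then (\ref{oneD}) gives $\int_T^{T+1}u^2\leq Ce^{\nu T}G$. Averaging (\ref{trace})
over $[T,T+1]$ we get $I\leq Ce^{\nu T}G$, and $e^{\nu T}=m^{1+(n-2)/b}=m^2/\Phi(m)$.

Finally, let $\bar f$ be the mean of $|f|$ on $M_0$. Then
$\int_{M_0}(|f|-\bar f)^2\leq G/\lambda_1(M_0)$. Restricting this inequality to the part
$0\leq t\leq1$ of the cusp shows that $\bar f^2\leq C(I+G)$. Therefore
\[\int_{M_0}|f|^2\leq C(I+G)\leq Cm^2\Phi(m)^{-1}G.\qedhere\]
\end{proof}

To finish the proof of Theorem \ref{thm3}, let $\mu_1=\lambda_1((M_m)_{\rm thick})$. This
number is positive by (\ref{up1}) and Proposition \ref{coverlower}, and it is at most
$Cm^{-2}$ by Lemma \ref{thicksmall}. The functions $\Phi$ and $\Psi$ are nondecreasing, and
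they change by a bounded factor when their argument does. Hence both $\Psi(\mu_1)$ and
$\Phi(\vol((M_m)_{\rm thin})+1)\,\mu_1$ are at most $C\Phi(m)m^{-2}$. By Proposition
\ref{coverlower}, this is at most $C\lambda_1(M_m)$. \qed

\end{document}
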